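\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cpwc}{\ft^*_+}
\newcommand{\ol}{\overline}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Non-abelian convexity without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Kirwan's convexity theorem, and the connectedness of the fibers of
the moment map, for Hamiltonian orbifolds that satisfy a completeness
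condition in place of properness. The condition holds for all proper moment
maps and for all orbifolds with cylindrical ends. The same argument gives a
non-abelian convexity theorem for contact manifolds.

For a group of rank $k$ acting on spaces of bounded geometry, with generating
vector fields of size $\Lambda(R)$ at distance $R$, the condition reads
$\int^\infty\Lambda^{1-k}dR=\infty$. We show that this threshold is exact.
\end{abstract}

\tableofcontents

\section{Introduction}

Lerman, Meinrenken, Tolman and Woodward \cite{LMTW} established Kirwan's
convexity theorem \cite{Ki} for orbifolds with a proper moment map. The
theorem below replaces properness by a much weaker condition.

Throughout, $G$ is a compact connected Lie group with an invariant inner
product on $\fg$, a maximal torus $T$ and a closed Weyl chamber
$\cpwc\subset\fg^*$. It acts on a connected symplectic orbifold $(M,\omega)$
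with moment map $\Phi$. Let $\psi(m)$ be the point where the orbit of
$\Phi(m)$ meets $\cpwc$. The {\bf moment set} is
$\Delta=\psi(M)=\Phi(M)\cap\cpwc$.

Give $M$ an invariant Riemannian metric. A {\bf gauge} is a pair of positive
functions $r,L$ on $M$, with $r$ $1$-Lipschitz and $L$ continuous, such that
for every $m$ the inequalities
\begin{equation}\label{gauge}
\mathrm{inj}\ge r(m),\qquad |\mathrm{sec}|\le r(m)^{-2},\qquad
|d\Phi|\le L(m),\qquad \kappa^{-1}|v|\le|i_v\omega|\le\kappa|v|
\end{equation}
hold at all points of the ball $B(m,r(m))$. On an orbifold, the ball and the
injectivity radii are taken in some uniformizing chart whose group has order
at most $\kappa$. The number $\kappa$ may depend on $m$, but must stay bounded
when $\Phi(m)$ does. On a manifold with an $\omega$-compatible metric one can
take $\kappa=1$. A {\bf path} is a locally Lipschitz map $[0,1)\to M$.

\begin{theorem}\label{main}
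Let $n$ be the dimension of the affine span of $\Delta$. Suppose that $M$ has
a gauge such that
\begin{equation}\label{div}
\int_c r^n L^{1-n}\,ds=\infty
\end{equation}
for every path $c$ on which $\Phi$ is bounded and which is not contained in a
compact set. Then
\begin{enumerate}
\item the moment set is closed, convex, rational and locally polyhedral;
\item every fiber of $\Phi$ is connected;
\item the map $\psi:M\to\Delta$ is open.
\end{enumerate}
\end{theorem}

If $\Phi$ is proper, a gauge exists (take $r$ small and $L$ large) and there
are no paths to test. So Theorem~\ref{main} contains the main theorem of
\cite{LMTW}. Here are two applications in which $\Phi$ need not be proper.

\begin{cor}\label{ends}
Let $\Sigma$ be a compact $G$-orbifold with an invariant contact form
$\alpha$. Give $\R\times\Sigma$ the symplectic form $d(e^s\alpha)$.
\begin{enumerate}
\item If $M$ is the union of a compact orbifold with boundary $\Sigma$ and the
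cylindrical end $[0,\infty)\times\Sigma$, then all conclusions of
Theorem~\ref{main} hold.
\item Let $M=\R\times\Sigma$ and $\langle\Phi,\xi\rangle=e^s\alpha(\xi_\Sigma)$.
If $\Sigma$ is connected and $[G,G]$ acts non-trivially, then
$\Delta\cup\{0\}$ is a convex rational polyhedral cone, and all non-zero
fibers of $\Phi$ are connected.
\end{enumerate}
\end{cor}

The compact case of the convexity theorem is due to Atiyah \cite{A} and
Guillemin and Sternberg \cite{GS} for tori, and to Kirwan in general. Proper
moment maps were treated in \cite{CDM,HNP,Sj,LMTW}. The local-to-global method
was later extended to closed maps by Birtea, Ortega and Ratiu \cite{BOR}, and
to maps that are proper into a convex set by Bjorndahl and Karshon \cite{BK}.
Other results use special structure. They cover affine varieties and cotangent
bundles \cite{Sj,Kn}, algebraic and Stein K\"ahler manifolds on which the
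complexified group acts \cite{HH,Kn}, and coverings of compact manifolds
\cite{Be}. (We do not recover the K\"ahler results, and our condition is not a
necessary one.)

The closest predecessor of Corollary~\ref{ends}(1) is the work of
Marinkovi\'c and Niederkr\"uger-Eid \cite{MN}. For manifolds with cylindrical
ends they prove connectedness of the fibers when $G=S^1$, and convexity when
$G=T^2$. Part (2) is the non-abelian counterpart of theorems of Lerman
\cite{L} and of Chiang and Karshon \cite{CK} for tori of dimension at least
three. Non-abelian contact versions were known for clean actions \cite{LS}.

The proof has two steps. First we lift line segments from $\cpwc$ to $M$,
orthogonally to the fibers of $\psi$, and show that the lifts do not escape to
infinity. This is the strategy of Hadamard's global inversion theorem (see
\cite{R}). However, we assume only an {\em upper} bound on $d\Phi$. The lower
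bound that we need comes from Minkowski's theorem, applied to the integral
lattice of $T$ in a way that remains effective near points with large
isotropy. In the second step we combine Atiyah's Morse theory over generic
lines with the space of components of fibers introduced by Condevaux, Dazord
and Molino \cite{CDM}.

One might hope that bounded geometry alone implies Kirwan's theorem. The last
section shows that this is true in rank one and false in every higher rank,
and finds the exact condition. Let $\Lambda:[0,\infty)\to[1,\infty)$ be
continuous and non-decreasing, and fix $m_0\in M$. Say that $M$ has {\bf growth
$\Lambda$} if it has a complete invariant metric and a gauge such that, over
each compact subset of $\fg^*$, the function $r$ is bounded away from zero and
$L=O(\Lambda(d(m_0,\cdot)))$. The basic example is a manifold of {\bf bounded
geometry}, meaning one with a complete invariant compatible metric of bounded
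curvature and positive injectivity radius, such that
$|\xi_M|\le\Lambda(R)|\xi|$ on $B(m_0,R+1)$.

\begin{theorem}\label{sharp}
Let $G$ have rank $k\ge1$. The conclusions of Theorem~\ref{main} hold for all
connected Hamiltonian $G$-orbifolds of growth $\Lambda$ if and only if
$$\int_0^\infty\Lambda(R)^{1-k}\,dR=\infty .$$
If $G$ is a torus, the counterexamples can be taken to be manifolds of bounded
geometry.
\end{theorem}

\section{Background}

This section fixes notation and collects the known results that we use.
Orbifolds are second countable and effective. The domain of a uniformizing
chart may be any connected manifold. We write
$\Phi^\xi=\langle\Phi,\xi\rangle$, so that $d\Phi^\xi=-i_{\xi_M}\omega$, and we
denote the isotropy algebras of $m$ by $\fg_m$ and $\ft_m$.

\subsection{The principal cross-section}

By \cite[\S3]{LMTW}, there is an open wall $\sigma$ of $\cpwc$ such that
$Y=\Phi^{-1}(\sigma)$ is a connected symplectic suborbifold, $\Phi|Y$ is a
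moment map for the action of $T$, and $G\cdot Y\cong G\times_{G_\sigma}Y$ is
open and dense in $M$.

Let $\ft_0$ be the generic isotropy algebra of $T$ on $Y$, and let $\fa$ be its
orthogonal complement in $\ft$. The image of $d(\Phi|Y)_y$ is the annihilator
$\ft_y^\circ\subset\ft^*$. Hence the affine span $A$ of $\Delta$ is parallel to
$\ft_0^\circ$, and $n=\dim\fa$. If $n=0$ then $\psi$ is constant, and
Theorem~\ref{main} is immediate. So assume $n\ge1$. The map $\psi$ is smooth
on $G\cdot Y$. It is a submersion into $A$ on the dense open set
$$M_{reg}=G\cdot\{y\in Y\mid\ft_y=\ft_0\}.$$

\begin{definition}
A smooth curve $c$ in $M_{reg}$ is {\bf horizontal} if $\dot c\perp\ker d\psi$
and $d\psi(\dot c)$ is a constant unit vector $w$.
\end{definition}

For $y\in Y$ and $\xi\in\ft$ we have $\langle d\psi_y,\xi\rangle=d\Phi^\xi_y$,
since the two sides agree along $Y$ and vanish along the orbit. So the speed
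of a horizontal curve at a point of $G\cdot y$ is
\begin{equation}\label{speed}
|\dot c|=\sup_{0\ne\xi\in\fa}\frac{\langle w,\xi\rangle}{|d\Phi^\xi_y|}.
\end{equation}

\subsection{Local convexity}

\begin{theorem}[Sjamaar, Knop]\label{local}
For every $m\in M$ there are a convex rational polyhedral cone $C_m$ with
vertex $\psi(m)$ and an invariant open neighborhood $U$ of $m$ such that
$\psi:U\to C_m$ is open and has connected fibers.
\end{theorem}

\begin{proof}
For manifolds this is \cite[Theorems 2.2, 2.3 and 5.1]{Kn}, which builds on
\cite[Theorem 6.5]{Sj}. For an orbifold, let $P$ be the unitary frame bundle of
an invariant compatible almost complex structure, and let $K$ be its structure
group. Then $P$ is a manifold. Given an invariant connection $\vartheta$, the
form $\omega+d\langle\nu,\vartheta\rangle$, $\nu\in\mathfrak k^*$, makes a
neighborhood of $P$ in $P\times\mathfrak k^*$ a Hamiltonian
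$G\times K$-manifold. Its reduction by $K$ at $0$ is $M$. Apply the manifold
case and restrict to the preimage of $\ft^*\times\{0\}$.
\end{proof}

Shrinking $U$, we may assume that $\psi(U)$ is the intersection of $C_m$ with
an open ball about $\psi(m)$. We then call $U$ a {\bf conical neighborhood} of
$m$. Since $U$ meets $M_{reg}$, the convex set $\psi(U)$ has non-empty interior
in $A$. This interior lies in $\sigma$, because a coroot vanishing at one of
its points would vanish on $A$.

Let $X$ be the set of connected components of the fibers of $\psi$, and factor
$\psi$ as
$$M\stackrel{\pi}{\longrightarrow}X\stackrel{\bar\psi}{\longrightarrow}A.$$
A conical neighborhood defines a section $s_U:\psi(U)\to X$ with
$\pi|U=s_U\circ\psi$. For $z\in U$, the germ of $(\psi(U),s_U)$ at $\psi(z)$
does not depend on $U$, because $\psi(U\cap U')$ is open in both $\psi(U)$ and
$\psi(U')$. This germ is therefore locally constant along the fiber, and
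depends only on $\pi(z)$. It follows that $X$ has a topology in which the
{\bf charts} $s_U$ are open embeddings. The map $\pi$ is continuous and open,
but $X$ need not be Hausdorff.

Let $X^\circ$ be the union of the images of the interiors of the sets
$\psi(U)$. It is open and dense, and $\bar\psi:X^\circ\to A$ is a local
homeomorphism.

\subsection{Balls of bounded geometry}\label{balls}

Multiplying the metric, $\omega$ and $\Phi$ by $r(x)^{-2}$, we can arrange that
$r(x)=1$ at a given point $x$. We then say that $x$ is {\bf normalized}, and we
work in the uniformizing chart provided by the gauge. There $\fg$ acts by
Killing fields. Put
$$L_0=\sup_{B(x,1/2)}|d\Phi|.$$
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $G$, $\ft_0$,
$\dim M$ and $\kappa$.

By the standard comparison theorems there is $\rho_0<1/10$, depending only on
$\dim M$, such that the following hold for all $p\in B(x,\rho_0)$.
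\begin{itemize}
\item[(R1)] The map $\exp_p$ is $2$-bi-Lipschitz onto the convex ball
$B(p,3\rho_0)$. On this ball the Hessian of $\frac12d(p,\cdot)^2$ lies between
$\frac12$ and $2$.
\item[(R2)] If $J$ is a Jacobi field along $\exp_p(tv)$, with $|v|\le\rho_0$ and
$J(0)\perp J'(0)$, then $|J(1)|^2$ is within a factor $2$ of
$|J(0)|^2+|J'(0)|^2$.
\end{itemize}

Set $\rho=\rho_0/100$ and
$\ell=\lfloor\kappa\rfloor!\,\ker(\exp:\ft\to T)$. For $\lambda\in\ell$, an
integral curve of $\lambda_M$ that stays in the chart up to time $1$ closes up
at that time. Indeed, the flow commutes with the group of the chart, and at
time $1/\lfloor\kappa\rfloor!$ it moves the initial point by an element of this
group.

\begin{lemma}\label{center}
Let $p\in B(x,2\rho)$ and $\lambda\in\ell$, with
$|\lambda_M(p)|<\epsilon\le\rho$. Then $\ft_p+\R\lambda$ has a common zero
within distance $\epsilon$ of $p$.
\end{lemma}

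\begin{proof}
The integral curve $p_t$ of $\lambda_M$ through $p$ is a loop of length less
than $\epsilon$, and $\ft_p$ vanishes along it. The strictly convex function
$\int_0^1d(\cdot,p_t)^2dt$ has a unique minimum, the center of mass \cite{Ka},
which lies within $\epsilon$ of $p$. The function is annihilated by the vector
fields from $\ft_p+\R\lambda$, so these vanish at the minimum.
\end{proof}

\section{The length of horizontal curves}

The aim of this section is the following estimate.

\begin{theorem}\label{noescape}
Let $K\subset\cpwc$ be compact. Suppose that \eqref{div} holds for every path
in $\psi^{-1}(K)$ that is not contained in a compact set. Then for each compact
$B\subset M$ there are a compact set $B'$ and a constant $C$ with the following
property. Every horizontal curve that starts in $B$ and lies over $K$ stays in
$B'$, and on any time interval of duration $\tau$ it has length at most
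$C\sqrt\tau$.
\end{theorem}

The speed of a horizontal curve can blow up over certain hyperplanes of $A$.
We first count these hyperplanes and then bound the rate of blow-up.

\subsection{Critical hyperplanes}

Every affine hyperplane $H\subset A$ is the zero set of a function
$f_H(a)=\langle a,\eta_H\rangle-b_H$, where $\eta_H\in\fa$ is a unit vector.
Put $\fs_H=\ft_0\oplus\R\eta_H$. Let $Z_H$ be the union of those components of
the zero set of $\fs_H$ in $M$ that contain a point $q$ with $\ft_q=\fs_H$ and
$\Phi^{\eta_H}(q)=b_H$. Then $\Phi^{\eta_H}=b_H$ on $Z_H$, and the set
$E_H=G\cdot Z_H$ is closed and invariant.

For a normalized point $x$, let $\mathcal H(x)$ be the set of hyperplanes $H$
such that $E_H$ meets $B(x,2\rho)$.

\begin{lemma}\label{count}
The number of elements of $\mathcal H(x)$ is $\lesssim1$.
\end{lemma}

The point is that the bound does not depend on $L_0$. Part B of the proof is
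Gromov's argument on critical points of distance functions \cite{Gr}. Fujioka
\cite{F} proves an analogous bound for extremal subsets of Alexandrov spaces.

\begin{proof}
A. We show that a point $z$ lies in at most $N_0=|W|\,2^{\dim M}$ of the sets
$E_H$, where $W$ is the Weyl group.

Let $Z$ be a component of $Z_H$. The elements of $\fg$ that commute with
$\fs_H$ and vanish on $Z$ form an ideal in the centralizer of $\fs_H$. This
ideal meets $\ft$ in $\fs_H$, which is central in the centralizer. So it
contains no simple factor, and therefore it equals $\fs_H$.

Move $z$ in its orbit so that $\ft_z$ is maximal abelian in $\fg_z$. Suppose
that $z\in gZ$. Multiplying $g$ on the left by an element of $G_z$, we may
assume that $\fs=\Ad_g\fs_H$ lies in $\ft_z$. By the previous paragraph, $\fs$
is the subalgebra of $\ft_z$ that acts trivially on the tangent space of $gZ$
at $z$. It is thus an intersection of kernels of weights of $\ft_z$, which
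leaves at most $2^{\dim M}$ possibilities. Since $\fs_H$ and $\fs$ both lie in
$\ft$, the map $\Ad_g$ agrees on $\fs_H$ with an element of $W$. This element
and $\fs$ determine $\eta_H$ and $b_H=\langle\Phi(z),\Ad_g\eta_H\rangle$ up to
a common sign. Hence they determine $H$.

\medskip\noindent
B. From now on we work in the chart. Let $z\in B(x,12\rho)$, and let $q,q'$ be
points of $E_H,E_{H'}$ nearest to $z$, at distances $d,d'$. Suppose that
$0<4d\le d'\le6\rho$. We claim that the angle $\theta$ at $z$ between $q$ and
$q'$ is at least $\pi/3$.

Some conjugate of $\fs_H$ vanishes at $q$ and has its zero set near $q$
contained in $E_H$. It generates a torus $S$ of isometries of $B(q,\rho_0)$,
which preserves $E_{H'}$. Write $z=\exp_qv$. Then $v$ is orthogonal to the
$S$-fixed vectors, so its average over $S$ is zero. Put
$u=\frac12d(q',\cdot)^2$ and choose $g\in S$ with $du_q(gv)\le0$. Since
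$g^{-1}q'\in E_{H'}$, we have $u(z)\le u(gz)$. Now (R1) gives
$$u(z)\le u(gz)\le u(q)+d^2\le u(z)-dd'\cos\theta+2d^2 .$$
So $\cos\theta\le\frac12$.

\medskip\noindent
C. Take $j_0>N_0$ distinct elements $H$ of $\mathcal H(x)$. Let $\delta_j(z)$
be the $j$th smallest of the corresponding distances $d(z,E_H)$. This function
is $1$-Lipschitz, and by A it is positive if $j>N_0$. For such $j$, and each
point $z$ considered below, there is a point $z^*$ with
$$d(z,z^*)\le4\delta_j(z),\qquad\delta_j(z^*)\le\delta_j(z),\qquad
\delta_j\ge\tfrac12\delta_j(z^*)\ \text{ on }B(z^*,2\delta_j(z^*)).$$
To find it, start at $z$ and, as long as the last condition fails, move to a
point that violates it. This process stops, since $\delta_j$ has a positive
lower bound on compact sets.

Let $z_0=x^*$, taken for $j=j_0$. Given $z_i$ and $j_i$, put
$t_i=\delta_{j_i}(z_i)$. Cover the closed ball of radius $t_i$ about $z_i$ by
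$C_1$ balls of radius $t_i/100$ centered in it, where $C_1\ge2$ depends only on
$\dim M$. One of these balls, with center $z$, meets at least
$j_{i+1}=\lceil j_i/C_1\rceil$ of our sets. If $j_{i+1}>N_0$, let $z_{i+1}=z^*$,
taken for $j=j_{i+1}$. Otherwise stop.

Let $z_l$ be the last point constructed. Then $j_0\le C_1^{l+1}N_0$. We have
$t_0\le2\rho$, $t_{i+1}\le t_i/100$ and $d(z_i,z_{i+1})\le1.04\,t_i$. Hence
$d(z_i,z_l)<2t_i$, so that $z_l\in B(x,12\rho)$ and
$$t_i/2\le\delta_{j_i}(z_l)\le3t_i\qquad(0\le i\le l).$$
By B there are $l+1$ directions at $z_l$ with pairwise angles at least
$\pi/3$. This bounds $l$, and with it $j_0$.
\end{proof}

\subsection{The speed estimate}

\begin{lemma}\label{key}
Let $x$ be normalized, and let $y\in Y\cap B(x,\rho)$ satisfy $\ft_y=\ft_0$.
For every unit vector $w\in\ft_0^\circ$ and every non-zero $\xi\in\fa$,
$$
\frac{|\langle w,\xi\rangle|}{|\xi_M(y)|}\lesssim L_0^{n-1}+L_0^{(n-1)/2}
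\sum_{H\in\mathcal H(x)}\frac{|df_H(w)|}{\sqrt{|f_H(\Phi(y))|}} .
$$
Terms with $df_H(w)=0$ are omitted from the sum.
\end{lemma}

\begin{proof}
1. Put $\epsilon=\rho/(2\dim\ft)$. Among the subspaces
$\ft_0\subset\fh\subset\ft$ that have a common zero at distance at most
$\epsilon\dim\fh$ from $y$, choose one of maximal dimension. Let $p$ be a zero
of $\fh$ nearest to $y$. Maximality and Lemma~\ref{center} show that
$\ft_p=\fh$ and
\begin{equation}\label{long}
|\lambda_M(p)|\ge\epsilon\qquad\text{for all }\lambda\in\ell\setminus\fh .
\end{equation}

The normal space at $p$ to the zero set of $\fh$ is an orthogonal sum of
isotypic components $V_\alpha$. On $V_\alpha$, an element $\eta\in\fh$ has
$\nabla\eta_M=\alpha(\eta)I$, where $I$ is an orthogonal complex structure. The
weights $\alpha$ map $\ell\cap\fh$ into $2\pi\mathbb Z$.

For $\xi\in\ft$ the field $\xi_M$ commutes with $\fh$. So $\xi_M(p)$ is
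orthogonal to every $V_\alpha$, and $\Theta_\xi=\nabla\xi_M(p)$ preserves every
$V_\alpha$. Killing fields restrict to Jacobi fields. Hence, for a normal vector
$v=\sum v_\alpha$ with $|v|\le\rho_0$, property (R2) gives
\begin{equation}\label{jacobi}
\tfrac12|\xi_M(\exp_pv)|^2\le|\xi_M(p)|^2+\sum_\alpha|\Theta_\xi v_\alpha|^2
\le2|\xi_M(\exp_pv)|^2 .
\end{equation}
Taking $|v|=\rho_0$ shows that $\Theta_\xi$ has norm $\lesssim L_0|\xi|$ on
each $V_\alpha$.

\medskip\noindent
2. Now fix the normal vector $v$ with $y=\exp_pv$ and $|v|\le\rho/2$. Put
$u_\alpha=|v_\alpha|^2$. By \eqref{jacobi}, the weights with $u_\alpha\ne0$ span
$(\fh/\ft_0)^*$. Choose a basis $\alpha_1,\dots,\alpha_j$ among them for which
the vectors $u_{\alpha_i}\alpha_i$ span the largest volume. Let
$\eta_i\in\fh\cap\fa$ be the dual basis. Cramer's rule gives
\begin{equation}\label{cramer}
u_\alpha|\alpha(\eta_i)|\le u_{\alpha_i}\qquad\text{for all }\alpha
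\text{ and }i.
\end{equation}
Extend $\alpha_i$ to $\ft$ by
$\alpha_i(\xi)=\langle\Theta_\xi v_{\alpha_i},Iv_{\alpha_i}\rangle/u_{\alpha_i}$,
and define
$$Q(\xi)^2=|\xi_M(p)|^2+\sum_i\alpha_i(\xi)^2 .$$
This is a Euclidean norm on $\ft/\ft_0\cong\fa$, and $Q(\xi)\lesssim L_0|\xi|$.

Every $\lambda\in\ell\setminus\ft_0$ has $Q(\lambda)\ge\epsilon$. For
$\lambda\notin\fh$ this follows from \eqref{long}, and for $\lambda\in\fh$ from
the integrality of the weights. The image of $\ell$ in $\ft/\ft_0$ is a
lattice, so Minkowski's theorem bounds the volume of the ellipsoid
$\{Q<\epsilon\}$. In other words, the product of the $n$ singular values of
$Q$ is $\gtrsim1$. Each of them is $\lesssim L_0$. Therefore
\begin{equation}\label{mink}
|\xi|\lesssim L_0^{n-1}Q(\xi)\qquad\text{for all }\xi\in\fa .
\end{equation}
Write $\xi=\xi'+\sum\alpha_i(\xi)\eta_i$. Then $Q(\xi')=|\xi_M(p)|$ and
$Q(\eta_i)=1$. From \eqref{jacobi} and \eqref{mink} we obtain
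\begin{equation}\label{three}
|\xi'|\lesssim L_0^{n-1}|\xi_M(y)|,\qquad|\eta_i|\lesssim L_0^{n-1},\qquad
|\alpha_i(\xi)|\lesssim|\xi_M(y)|/\sqrt{u_{\alpha_i}} .
\end{equation}

\medskip\noindent
3. Let $H_i=\{a\in A\mid\langle a,\eta_i\rangle=\Phi^{\eta_i}(p)\}$. The point
$q_i=\exp_p\big(\sum_{l\ne i}v_{\alpha_l}\big)$ lies in $B(x,2\rho)$. By
\eqref{jacobi}, its isotropy algebra in $\ft$ is $\ft_0\oplus\R\eta_i$, and
$(\eta_i)_M$ vanishes along the geodesic from $p$ to $q_i$. So $q_i\in Z_{H_i}$
and $H_i\in\mathcal H(x)$.

To estimate $f_{H_i}(\Phi(y))$, consider the curve
$v(t)=\sum e^{-|\alpha(\eta_i)|t}v_\alpha$, $t\ge0$. The field $(\eta_i)_M$
vanishes along the geodesic from $p$ to $\exp_pv(\infty)$. By \eqref{jacobi},
we have $|d\Phi^{\eta_i}|\lesssim|\dot v(t)|$ at $\exp_pv(t)$. Using
\eqref{cramer}, we get
$$
|\eta_i|\,|f_{H_i}(\Phi(y))|=|\Phi^{\eta_i}(y)-\Phi^{\eta_i}(p)|
\lesssim\int_0^\infty|\dot v|^2dt
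=\tfrac12\sum_\alpha u_\alpha|\alpha(\eta_i)|\lesssim u_{\alpha_i}.
$$
Together with \eqref{three}, this gives
$$
|\alpha_i(\xi)\langle w,\eta_i\rangle|\lesssim
|\xi_M(y)|\,\frac{|\eta_i|^{1/2}\,|df_{H_i}(w)|}{\sqrt{|f_{H_i}(\Phi(y))|}} .
$$
Sum over $i$, add $|\langle w,\xi'\rangle|$, and apply the first two bounds in
\eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noescape}]
One value of $\kappa$ serves for all points of $\psi^{-1}(K)$. Consider a
horizontal curve over $K$ that starts at $x$ and stays in $B(x,\rho r(x))$ for
a time $\tau$.

Suppose first that $x$ is normalized. Each point of the curve has the form
$gy$ with $y\in Y$. Apply Lemma~\ref{key} to $y$ and the translate of our ball
by $g^{-1}$. This translate has the same $L_0$ and the same set of hyperplanes.
By \eqref{speed} we obtain a bound for the speed. Along the curve, $f_H\circ\psi$
is an affine function of time with slope $df_H(w)\in[-1,1]$. So the integral of
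$|df_H(w)|/\sqrt{|f_H\circ\psi|}$ is at most $3\sqrt\tau$. By
Lemma~\ref{count}, the length of the curve is
$\lesssim\tau L_0^{n-1}+(\tau L_0^{n-1})^{1/2}$. Undoing the normalization, we
find for general $x$ that
\begin{equation}\label{step}
\text{length}\lesssim r(x)\big(\theta+\sqrt\theta\,\big),\qquad
\theta=\frac{\tau L_0^{n-1}}{r(x)^{n+1}},\qquad
L_0=\sup_{B(x,r(x)/2)}|d\Phi| .
\end{equation}

Call the integral in \eqref{div} the weighted length. Divide a horizontal
curve into steps, where a step starting at $x$ ends when the curve first leaves
$B(x,\rho r(x))$. For a completed step, \eqref{step} forces $\theta\gtrsim1$, so
the length of the step is $\lesssim r(x)\theta$. Since $r$ is $1$-Lipschitz,
every point $z$ of the step satisfies $r(z)\le2r(x)$ and
$B(z,r(z))\supset B(x,r(x)/2)$. In particular $L(z)\ge L_0$. The weighted
length of the step is therefore
$$\lesssim r(x)^nL_0^{1-n}\cdot r(x)\theta=\tau .$$
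The total duration is at most the diameter of $K$. So the starting points of
all steps can be reached from $B$, inside $\psi^{-1}(K)$, by curves of uniformly
bounded weighted length.

These starting points form a relatively compact set. If not, there is a
sequence of such curves leaving every member of a compact exhaustion of $M$.
Parametrize them by weighted length. The Arzel\`a--Ascoli theorem, applied up to
the successive exit times, and a diagonal argument produce a path of finite
weighted length in $\psi^{-1}(K)$ that is not contained in a compact set. This
contradicts the hypothesis.

Consequently the whole curves lie in a compact set $B'$. On $B'$ the functions
$r$, $1/r$ and $L$ are bounded. Hence $\theta$ is at most a constant multiple
of $\tau$, and completed steps have duration bounded below. Applying
\eqref{step} from an arbitrary point of the curve gives the bound $C\sqrt\tau$.
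\end{proof}

\section{Lifting line segments}\label{lifting}

For the application to contact manifolds we need to work over part of the
chamber. Call a set $D\subset A\cap\cpwc$ {\bf admissible} if
\begin{itemize}
\item its interior $D^\circ$ in $A$ is convex and dense in $D$;
\item $\psi^{-1}(D)$ is open and contains $G\cdot Y$;
\item every compact $K\subset D$ satisfies the hypothesis of
Theorem~\ref{noescape}.
\end{itemize}
The first condition implies that, for $a_0\in D^\circ$ and $a_1\in D$, the convex
hull of $a_1$ and a small closed ball about $a_0$ in $A$ is a compact subset of
$D$.

In this section $D$ is admissible, and we replace $M$ by $\psi^{-1}(D)$. This
keeps $M$ connected, does not change $\ol\Delta$, and preserves the conclusion
of Theorem~\ref{noescape} for compact $K\subset D$.

\begin{proposition}\label{lift}
\begin{enumerate}
\item The space $X$ is Hausdorff. In particular, two lifts to $X$ of a segment
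that agree at one point agree everywhere.
\item Let $a_t=(1-t)a_0+ta_1$ with $a_1\in D$. Every lift
$\gamma:[0,1)\to X^\circ$ of $a_t$ extends to a lift $[0,1]\to X$.
\end{enumerate}
\end{proposition}

There are only countably many affine subspaces of the form
$\Phi(y)+\ft_y^\circ$ with $y\in Y$. Call an open segment
$I=(b,a)\subset A\cap\sigma$ {\bf generic} if it is transverse in $A$ to all of
them. Given $a$, the transversality holds for all $b$ outside a countable union
of proper affine subspaces.

For generic $I$ the set $\psi^{-1}(I)$ is a suborbifold, since $\psi$ is
transverse to $I$. Give it the induced metric, and let $h=|\psi-b|$. The
non-constant trajectories of $\nabla h$ are reparametrized horizontal curves.

\begin{lemma}\label{morse}
Let $I=(b,a)$ be generic, with closure in $D$, and let $N$ be a component of
$\psi^{-1}(I)$.
\begin{enumerate}
\item For a dense set of points of $N$, the forward trajectory of $\nabla h$
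converges in $M$, either to a local maximum of $h$ or to a point of
$\psi^{-1}(a)$.
\item The map $\pi$ is constant on $\ol N\cap\psi^{-1}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the unit direction of $I$. A point $y\in N\cap Y$ is critical for
$h$ exactly when some $\eta\in\ft_y$ has $\langle w,\eta\rangle=1$. In that
case $h-\Phi^\eta$ is constant on $N\cap Y$. On $Y$ the function $\Phi^\eta$ is
Morse--Bott, with even index and coindex. The normal space at $y$ to its
critical set is a sum of non-zero weight spaces of $\eta$. So it lies in the
kernel of $d(\Phi|Y)_y$ and is tangent to $N\cap Y$. Thus $N\cap Y$ is transverse
to this critical set, and the restriction of $\Phi^\eta$ has the same index and
coindex. By invariance, $h$ is Morse--Bott on $N$ with even coindex.

By Theorem~\ref{noescape}, every forward trajectory converges in $M$. The limit
is either a critical point in $N$ or a point over $a$. Remove from $N$ the
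points whose limit is a critical point of positive coindex, and call the rest
$N'$. By the center-stable manifold theorem, the removed set is contained, in
each uniformizing chart, in a countable union of $C^1$ submanifolds of
codimension at least two. So $N'$ is dense and connected. This proves part 1.

For $m\in N'$, let $e(m)\in X$ be the image under $\pi$ of the limit of its
trajectory. Let $z$ be a local maximum of $h$ in $N$, or a point of
$\ol N\cap\psi^{-1}(a)$. We claim that $e=\pi(z)$ at all points of $N'$ near $z$.

For a local maximum, this holds because nearby points flow to the same
connected critical set. If $\psi(z)=a$, take a conical neighborhood $U$ of $z$.
By the bound $C\sqrt\tau$, trajectories that start near $z$ end in $U$. The
function $h$ has no local maximum in $U$, because $\psi|U$ is open onto a convex
set containing $a$. So these trajectories end in the connected set
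$U\cap\psi^{-1}(a)$. This proves the claim.

The claim and the continuity of the flow show that $e$ is locally constant,
hence constant. Part 2 follows from the claim and the density of $N'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
1. It suffices to separate distinct points $\pi(z_1)$, $\pi(z_2)$ over the same
point $a$. Let $U_i$ be a conical neighborhood of $z_i$. Suppose that $\pi(U_1)$
meets $\pi(U_2)$. Then $s_{U_1}=s_{U_2}$ on a non-empty open subset of $A$.
Choose $b$ in this subset so that $I=(b,a)$ is generic.

The map $U_i\cap\psi^{-1}(I)\to I$ is open and surjective with connected
fibers, so its domain is connected. This domain has $z_i$ in its closure,
because $\psi|U_i$ is open onto $\psi(U_i)$. Over points of $I$ near $b$, the
two domains meet the same component of the fiber. Hence they lie in one
component $N$ of $\psi^{-1}(I)$. Lemma~\ref{morse} gives $\pi(z_1)=\pi(z_2)$, a
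contradiction.

\medskip\noindent
2. We may assume $a_0\ne a_1$. Let $K\subset D$ be the convex hull of $a_1$ and
a small closed ball about $a_0$. Let $B$ be a compact neighborhood of a point
of $\pi^{-1}(\gamma(0))$, and take $B'$ from Theorem~\ref{noescape}.

Fix $0<t<1$. Since $X^\circ\to A$ is a local homeomorphism, every segment close
to $[a_0,a_t]$ has a lift $\gamma'$ to $X^\circ$ close to $\gamma|[0,t]$. Choose
such a segment in $K$ whose interior $I$ is generic. The set
$\pi^{-1}(\gamma'(I))$ is open in $\psi^{-1}(I)$ and meets the interior of $B$.
So it contains a point of $B$ as in Lemma~\ref{morse}(1). By uniqueness of
lifts, the image in $X$ of its trajectory follows $\gamma'$. The trajectory does
not end at a local maximum, because $\psi:\pi^{-1}(X^\circ)\to A$ is open. Hence
the end point of $\gamma'$ lies in $\pi(B')$. This set is compact, and so closed
by part 1. It follows that $\gamma(t)\in\pi(B')$.

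As this holds for all $t<1$, the lift $\gamma$ has a cluster point over $a_1$.
A chart $s_U$ at that point contains some $\gamma(t)$. By convexity of
$\psi(U)$ and uniqueness of lifts, $s_U$ extends $\gamma$ over $[a_t,a_1]$.
\end{proof}

\section{Proof of non-abelian convexity}

What remains is an argument of Tietze--Nakajima type; compare
\cite{CDM,HNP,BK}.

\begin{theorem}\label{relative}
Let $D$ be admissible. Then $\ol\Delta$ is convex,
$\Delta\cap D=\ol\Delta\cap D$, and the fibers of $\Phi$ over $G\cdot D$ are
connected. If $\psi(m)\in D$, then $\ol\Delta$ coincides with $C_m$ near
$\psi(m)$.
\end{theorem}

\begin{proof}
Replace $M$ by $\psi^{-1}(D)$, as in Section~\ref{lifting}. A lifted segment
that starts in $X^\circ$ stays there, except possibly at its end point. Indeed,
a segment in a convex set cannot continue through a boundary point after
passing through the interior.

Fix $x_0\in X^\circ$, with image $a_0$. Let $S$ be the set of points of $X$ that
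are joined to $x_0$ by a lifted segment. We show that $S=X$.

The set $S$ is open. Let $\gamma$ join $x_0$ to $y$, take a chart $s_U$ at $y$,
and choose $t<1$ with $\gamma(t)$ in this chart. For $y'$ near $y$, the segment
from $a_0$ to $\bar\psi(y')$ has a lift near $\gamma$ up to time $t$. The chart
lifts the rest of the segment, and this lift ends at $y'$.

The set $S$ is closed. Let lifted segments $\gamma_j$ join $x_0$ to points
$y_j\to y$. Let $a_t$ be the segment from $a_0$ to $\bar\psi(y)$, which lies in
$D$. By Proposition~\ref{lift}, its maximal lift $\gamma$ from $x_0$ is defined
on a closed interval $[0,t^*]$. Take a chart $s_U:C\cap V\to X$ at
$\gamma(t^*)$, where $C$ is a cone and $V$ is a ball about $a_{t^*}$. Its image
is open. It is also closed in $\bar\psi^{-1}(V)$, since $X$ is Hausdorff and
$C$ is closed.

Fix $t<t^*$ with $\gamma(t)$ in the chart. Then $\gamma_j(t)\to\gamma(t)$. So for
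large $j$ the lift $\gamma_j$ is in the chart at time $t$, and stays there as
long as it lies over $V$. Passing to the limit, we find that $a_{t'}\in C$ and
$\gamma_j(t')\to s_U(a_{t'})$ for all $t'\in[t,1]$ with $a_{t'}\in V$. Maximality
of $\gamma$ now gives $t^*=1$, and then $y=\gamma(1)\in S$.

Since $X$ is connected, $S=X$. By uniqueness of lifts, $\bar\psi$ is injective.
That is, the fibers of $\psi$ are connected. So are those of $\Phi$, because
$\Phi^{-1}(a)/G_a=\psi^{-1}(a)/G$ and $G_a$ is connected.

Since $x_0$ was arbitrary, the open subset $O=\bar\psi(X^\circ)$ of $A$ is
convex. Its closure is $\ol\Delta$. If $b\in\ol\Delta\cap D$, then $[a_0,b)$ lies
in $O$ and lifts to $X^\circ$, so $b\in\Delta$ by Proposition~\ref{lift}.
Finally, let $U$ be a conical neighborhood of $m$. Every point of $X^\circ$ is
joined to $\pi(m)$ by a lifted segment, so $O\subset C_m$. Thus
$\psi(U)\subset\ol\Delta\subset C_m$, which proves the last assertion.
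\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $D=A\cap\cpwc$ is admissible. Theorem~\ref{relative} gives parts 1
and 2. Its last assertion and Theorem~\ref{local} give part 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ends}]
Use the metric of an invariant compatible almost complex structure that is
invariant under translation in $s$ on the cylinder. Translation by $t$
multiplies lengths by $e^{t/2}$ and preserves the fields $\xi_M$. In part 1,
set $s=0$ on the compact piece. By compactness of $\Sigma$, the functions
$$r=\epsilon e^{s/2},\qquad L=Ce^{s/2}$$
form a gauge when $\epsilon$ is small and $C$ is large. On each set
$\{s\ge s_0\}$ the metric is complete and $r^nL^{1-n}$ is bounded away from zero.
So \eqref{div} holds for every path in such a set that is not contained in a
compact set. This proves part 1.

In part 2 we have $0\notin\sigma$. Otherwise $\Phi$ would take only central
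values, and $[G,G]$ would act trivially. Moreover $|\Phi|\le Ce^s$, so $s$ is
bounded below over any compact set that misses $0$. Hence
$D=(A\cap\cpwc)\setminus\{0\}$ is admissible. By Theorem~\ref{relative}, the
non-zero fibers are connected, and $\Delta\cup\{0\}=\ol\Delta$ is a closed convex
cone that is rational and locally polyhedral away from $0$. Its intersection
with the unit sphere is compact, so it is a rational polyhedral cone.
\end{proof}

\begin{remark}
Suppose that $\Delta$ lies in a convex set $D\subset A\cap\cpwc$, not necessarily
open or closed, and that \eqref{div} is assumed only for paths over compact
subsets of $D$. Theorem~\ref{relative} still shows that $\Delta$ is convex and
that the fibers are connected. This includes the case where $\psi$ is proper as
a map into a convex set.
\end{remark}

\section{The critical rate of growth}

We now prove Theorem~\ref{sharp}. The examples use flat tori that are very
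thin in one direction but have no short closed geodesics. They show that the
estimate \eqref{mink} cannot be improved.

\begin{proof}[Proof of Theorem~\ref{sharp}]
1. Suppose that the integral diverges and that $M$ has growth $\Lambda$. Along a
path on which $\Phi$ is bounded, $r^nL^{1-n}$ is at least a constant multiple of
$\Lambda(d(m_0,\cdot))^{1-k}$, since $n\le k$. If the path is not contained in a
compact set, then $d(m_0,\cdot)$ is unbounded on it. So \eqref{div} holds and
Theorem~\ref{main} applies.

\medskip\noindent
2. Suppose from now on that the integral converges. Then $k\ge2$. For $s\in\R$
put
$$
a(s)=\frac2\pi\int_{\R}\frac{\Lambda(\max(s-t,0))^{1-k}}{\cosh t}\,dt,\qquad
b=a^{-1/(k-1)},\qquad\varrho(s)=\int_s^\infty a,\qquad f=\frac\varrho a .
$$
Then $\Lambda(\max(s,0))^{1-k}\le a\le2$, so that
$\frac12\le b\le\Lambda(\max(s,0))$. The function $\varrho$ is finite, and it is
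a diffeomorphism from $\R$ onto $(0,\infty)$. Every derivative of $1/\cosh$ is
bounded by a multiple of $1/\cosh$, so the derivatives of $\log a$ are bounded.
It follows that $f$ is bounded away from zero. The identity
$(\log f)'=-1/f-(\log a)'$ then shows that the derivatives of $\log f$ are
bounded too.

Take a totally real number field of degree $k$. Its $k$ real embeddings map its
ring of integers onto a lattice in $\R^k$. Choose linear coordinates
$\theta_1,\dots,\theta_k$ on $\ft$ that identify $\ker\exp$ with this lattice,
and let $x_1,\dots,x_k$ be the dual coordinates. Every non-zero lattice vector
has $|\theta_1\cdots\theta_k|\ge1$, since this product is the norm of an algebraic
integer. Hence a flat metric $\sum a_i^2d\theta_i^2$ on $T$ with $\prod a_i=1$
has no closed geodesic of length less than $1$.

\medskip\noindent
3. First let $G=T$. Put
$$
M=T\times\{(x,u,v)\in\ft^*\times\R^2\mid(x_1,u)\ne(0,0)\},\qquad
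\omega=\sum dx_i\wedge d\theta_i+du\wedge dv,
$$
with $\Phi=x$. Then $M$ is connected, but $\Phi^{-1}(0)=T\times\{u\ne0\}$ is not.
Define $s$ and $\varphi$ by $(x_1,u)=\varrho(s)(\cos\varphi,\sin\varphi)$, and
consider the invariant compatible metric
\begin{equation}\label{metric}
a^{-2}(dx_1^2+du^2)+a^2(d\theta_1^2+dv^2)
+\sum_{i\ge2}\big(b^{-2}dx_i^2+b^2d\theta_i^2\big).
\end{equation}
Its first term equals $ds^2+f^2d\varphi^2$. The level sets of $s$ are thus
complete and flat, and the metric is complete. Since $ab^{k-1}=1$ and $f$ is
bounded below, the injectivity radii of the level sets are bounded below.

At any point, rescale the coordinates $s,\varphi,v,\theta_i$ and $x_2,\dots,x_k$
by constants so that they become orthonormal there. By step 2, we get a
coordinate box of fixed size on which the metric, its inverse and their
derivatives are uniformly bounded. So $M$ has bounded geometry. Choose $m_0$
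with $s(m_0)=0$. Then $|s|\le d(m_0,\cdot)$, and on the unit ball about $m$ we
have $|d\Phi|\le Cb(s(m))\le C\Lambda(d(m_0,m))$. Hence $M$ has growth $\Lambda$.

\medskip\noindent
4. For general $G$, write $\fg=\ft\oplus\fm$ orthogonally, and let
$\vartheta=\vartheta_\ft+\vartheta_\fm$ be the left Maurer--Cartan form. Identify
$T^*G$ with $G\times\fg^*$, and write $\eta=(x,\nu)\in\ft^*\oplus\fm$ for points
of $\fg^*$. Let
$$M=\{(x_1,u)\ne(0,0)\}\subset T^*G\times\R^2,$$
with $G$ acting on the left. The moment map is $\Phi=g\cdot\eta$. Again $M$ is
connected and $\Phi^{-1}(0)=G\times\{u\ne0\}$ is not. With
$D\nu=d\nu+[\vartheta_\ft,\nu]$ we have
\begin{align*}
\omega&=dx\wedge\vartheta_\ft+D\nu\wedge\vartheta_\fm+du\wedge dv
-\tfrac12\langle\eta,[\vartheta_\fm,\vartheta_\fm]\rangle,\\
d\Phi&=g\cdot(dx+D\nu+[\vartheta_\fm,\eta]).
\end{align*}

Define an invariant metric by replacing $d\theta$ with $\vartheta_\ft$ in
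\eqref{metric} and adding $b^2|\vartheta_\fm|^2+b^{-2}|D\nu|^2$. It is complete:
$s$ is $1$-Lipschitz, and $x$, $|\nu|$, $v$ have bounded gradient where $s$ is
bounded.

The first three terms of $\omega$ are compatible with this metric. The last term
involves only $\vartheta_\fm$ and has norm $O(|\eta|/b^2)$. So $\omega$ is block
triangular in an orthonormal frame, and both $\omega$ and its inverse have norm
$O(1+|\eta|/b^2)$. Also $|d\Phi|=O(b+|\eta|/b)$. On the unit ball about $m$, the
function $b$ varies by a bounded factor and $|\eta|\le|\Phi(m)|+Cb$. The last
two conditions in \eqref{gauge} therefore hold on this ball with
$$\kappa=C(1+|\Phi(m)|),\qquad L(m)=C(1+|\Phi(m)|)\,\Lambda(d(m_0,m)).$$

Let $r(m)\le1$ be the largest number for which the first two conditions hold.
This function is $1$-Lipschitz. It remains to bound it from below where
$\eta$ is bounded. By invariance we may work near $g=1$. Write
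$g=\exp\zeta\,\exp\theta$ with $\zeta\in\fm$ small, and put
$\nu'=\Ad_{\exp\theta}\nu$. Let $\beta=d\zeta+O(\zeta)d\zeta$ be the pull-back of
$\vartheta$ under $\zeta\mapsto\exp\zeta$. Then
$$\vartheta_\ft=d\theta+\beta_\ft,\qquad|\vartheta_\fm|=|\beta_\fm|,\qquad
|D\nu|=\big|d\nu'+[\beta_\ft,\nu']\big| .$$
At a point where $b=b_0$, use the coordinates of step 3 together with $b_0\zeta$
and $\nu'/b_0$. Since $b_0\ge\frac12$ and $a\le2$, the metric, its inverse and
their derivatives are again bounded on a box of fixed size. The bounds depend
only on a bound for $|\eta|$ at the center. So $r$ is bounded away from zero
over compact subsets of $\fg^*$, and $M$ has growth $\Lambda$.
\end{proof}

\begin{remark}
Two variants of step 3 show that the conclusions about the image can fail as
well. Omit $u$ and $v$, and set $x_1=\varrho(s)$. This gives a manifold of bounded
geometry and growth $\Lambda$ whose moment set is an open half-space.

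For $k\ge3$, let $(x_2,\theta_2)$ take the place of $(u,v)$, and use
$b=a^{-2/(k-2)}$ for the remaining $k-2$ pairs of coordinates. This gives a
manifold of bounded geometry whose moment set is the complement of a subspace of
codimension two, and so is not convex. This last example grows faster than the
others. We have not determined the critical growth for convexity of the image
taken alone.
\end{remark}

\end{document}
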